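\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Subset Products and Cyclic Resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{cyclic resultants} of a polynomial $f$ over an algebraically
closed field of characteristic zero are the numbers
\[ r_m = \Res(f,x^m-1). \]
Hillar and Levine showed that the first $2^{d+1}$ of them determine a
generic monic polynomial of degree $d$, and that $2\cdot 3^{d/2}$ suffice
in the reciprocal case. We give a short, self-contained proof, based on
Newton's identities and the Vandermonde determinant. It applies to every
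polynomial covered by theirs and uses half as many resultants. A separate
argument lowers the two bounds to the conjectured values $d+1$ and
$d/2+1$, at the price of a genericity condition that is no longer explicit.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ denotes an algebraically closed field of characteristic
zero. To a monic polynomial $f\in K[x]$ with roots
$\lambda_1,\dots,\lambda_d$ one attaches its \emph{cyclic resultants}
\begin{equation}\label{defn}
 r_m(f)=\Res(f,x^m-1)=\prod_{i=1}^d(\lambda_i^m-1),\qquad m\geq 1.
\end{equation}

Up to sign, such products count the periodic points of an ergodic toral
endomorphism \cite{EW} and the points of an abelian variety over the
extensions of a finite field \cite{Kedlaya}. In both settings one wants to
recover $f$ from the counts. Of special interest are the \emph{reciprocal}
polynomials, those with $x^df(1/x)=f(x)$. If $f$ is monic and reciprocal
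of degree $d=2k$, then $x^{-k}f(x)$ is a polynomial in $x+x^{-1}$, so the
roots of $f$ can be listed as $\lambda_1^{\pm1},\dots,\lambda_k^{\pm1}$.

Extending work of Fried \cite{Fried}, Hillar \cite{Hillar} classified the
polynomials having a given infinite sequence of nonzero cyclic resultants
(see also B\'ezivin \cite{Bezivin}). Hillar and Levine
\cite[Theorem~1.1]{HL} then proved that a generic monic polynomial is
determined by its first $2^{d+1}$ resultants, and a generic monic
reciprocal polynomial of even degree by its first $2\cdot 3^{d/2}$. Our
main purpose is to give a simple proof of their theorem, in the following
sharper form. For $S\subseteq\{1,\dots,d\}$ we call
$\lambda_S=\prod_{i\in S}\lambda_i$ a \emph{subset product}; in particular
$\lambda_\emptyset=1$.

\begin{theorem}\label{main}
Let $f,g\in K[x]$ be monic of degree $d\geq1$.
\begin{enumerate}
\item Suppose that the $2^d$ subset products of the roots
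$\lambda_1,\dots,\lambda_d$ of $f$ are distinct, and that at least one of
the following holds:
\begin{enumerate}
\item[(a)] no $\lambda_i$ equals $\lambda_S\lambda_T$ with $S$ and $T$
nonempty;
\item[(b)] no $\lambda_i$ is a root of unity.
\end{enumerate}
If $r_m(f)=r_m(g)$ for $1\leq m\leq 2^d$, then $f=g$.
\item Suppose that $d=2k$, that $f$ and $g$ are reciprocal, and that the
roots $\lambda_1^{\pm1},\dots,\lambda_k^{\pm1}$ of $f$ give $3^k$ distinct
products
\[ \lambda^e=\lambda_1^{e_1}\cdots\lambda_k^{e_k},\qquad e\in\{-1,0,1\}^k. \]
If $r_m(f)=r_m(g)$ for $1\leq m\leq 3^{d/2}$, then $f=g$.
\end{enumerate}
\end{theorem}

No genericity is required of $g$. The hypotheses on $f$ in (1a) and in (2)
exclude finitely many coincidences between distinct monomials in the roots,
so each defines a nonempty Zariski open set. These two cases therefore
already give the theorem for generic $f$. We include (1b) because its
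hypothesis is exactly the meaning of ``generic'' in \cite{HL}. In the
reciprocal case, \cite{HL} assumes the hypothesis of (2) and also excludes
roots of unity.

The proof in \cite{HL} extends $r_1,\dots,r_{2^{d+1}}$ to the whole
sequence by a determinantal recurrence, and factors a Toeplitz determinant
to show that the recurrence can be solved. It then appeals to Hillar's
classification, which rests on a unique factorization theorem for binomials
in group rings. We share with it only the expansion of (\ref{defn}) as a
sum of $m$-th powers. Once its negative terms are moved across, the
equation $r_m(f)=r_m(g)$ is an equality of power sums, and Newton's
identities show that $f$ and $g$ have the same subset products. It then
remains to pick out the roots.

\begin{proposition}\label{subset}
Let $\lambda_1,\dots,\lambda_d$ and $\mu_1,\dots,\mu_d$ be lists in $K$
with the same set $P$ of subset products, where $|P|=2^d$. If the
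$\lambda_i$ satisfy {\rm(a)} or {\rm(b)}, then the two lists agree up to
order.
\end{proposition}

Under (a) this is nearly immediate: the roots are the elements of
$P\setminus\{1\}$ that do not factor within $P\setminus\{1\}$. In the
reciprocal case even this step is unnecessary, as the roots can be
recognized by their coefficients in the expansion.

\begin{example}
Some genericity is needed in both statements. The monic quartics with roots
$2,3,5,\frac1{30}$ and $\frac12,\frac13,\frac15,30$ have the same cyclic
resultants for all $m$. The lists $(\sqrt{-1},-1)$ and $(-\sqrt{-1},-1)$
have the same four distinct subset products.
\end{example}

Sturmfels and Zworski conjectured that $d/2+1$ resultants determine a
generic monic reciprocal polynomial, and the corresponding conjecture for
generic monic polynomials predicts $d+1$; see
\cite[Conjectures~1.2 and~1.3]{HL} and \cite[Section~9]{Kedlaya}. Linear
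bounds for Weil polynomials over large finite fields were obtained by
Kedlaya \cite{Kedlaya} and by Chidambaram and Keller \cite{CK}, using
integrality. As a complement to Theorem~\ref{main}, we prove the two
generic statements.

\begin{theorem}\label{linear}
The coefficients of a monic polynomial of degree $d$ are rational functions
of $r_1,\dots,r_{d+1}$. Those of a monic reciprocal polynomial of even
degree $d$ are rational functions of $r_1,\dots,r_{d/2+1}$.
\end{theorem}

That is, each coefficient $a$ satisfies an identity $Ba=A$ on the whole
family, where $A$ and $B$ are polynomials over $\Q$ in the listed
resultants and $B$ does not vanish identically on the family. Thus $f$ is
determined wherever these denominators are nonzero. We do not compute them,
so Theorem~\ref{linear} does not contain Theorem~\ref{main}.

Section~2 proves Proposition~\ref{subset}, and Section~3 completes the
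proof of Theorem~\ref{main}. Section~4, on which neither depends, is
devoted to Theorem~\ref{linear}.

\section{Subset Products}

Since $|P|=2^d$, each element of $P$ has exactly one expression $\lambda_S$
and exactly one expression $\mu_T$. In particular, each list has distinct
entries, and only the empty product equals $1$.

\begin{proof}[Proof of Proposition~\ref{subset} under {\rm(a)}]
Write $\lambda_i=\mu_T$; then $T\neq\emptyset$. If $T$ splits into two
nonempty parts $U$ and $V$, then $\lambda_i=\mu_U\mu_V$ is a product of two
elements of $P\setminus\{1\}$, contrary to (a). So $|T|=1$, and every
$\lambda_i$ is one of the $\mu_j$.
\end{proof}

Under (b) a root may factor, as in the list $(2,4)$, so we compare the two
lists from the bottom up. The device of assigning heights and inverting the
elements of negative height is taken from \cite{Fried} and
\cite[Section~2]{Hillar}. What follows it is a version of the familiar
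greedy recovery of positive numbers from their subset sums; see \cite{CG}
for the subset sum problem in general abelian groups.

\begin{proof}[Proof of Proposition~\ref{subset} under {\rm(b)}]
The case $d=1$ is clear, and for $d\geq2$ distinctness forces all
$\lambda_i\neq0$. The group $G\subset K^*$ generated by the $\lambda_i$
contains $P$. Modulo torsion it is free of finite rank, hence embeds in
$(\R,+)$. This gives a homomorphism $h\colon G\to\R$, the \emph{height},
with $h(\lambda_i)\neq0$ for all $i$. Put
\[ I=\{i: h(\lambda_i)<0\},\qquad J=\{j: h(\mu_j)<0\}. \]
The minimum of $h$ on $P$ is attained only at $\lambda_I$, and it is
attained at $\mu_J$. Hence $\lambda_I=\mu_J$.

Invert the $\lambda_i$ with $i\in I$ and the $\mu_j$ with $j\in J$, and
call the resulting lists $\alpha$ and $\beta$. With $\triangle$ denoting
symmetric difference,
\[ \alpha_S=\lambda_{S\triangle I}/\lambda_I,\qquad
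   \beta_S=\mu_{S\triangle J}/\mu_J. \]
So $\alpha$ and $\beta$ have the same $2^d$ distinct subset products, and
all of these except the empty product have positive height.

Suppose that some element belongs to just one of the lists $\alpha$ and
$\beta$. Take such an element of least height; by symmetry we may call it
$\alpha_i$. Then $\alpha_i=\beta_T$ with $|T|\geq2$. Each $\beta_j$ with
$j\in T$ has smaller height than $\alpha_i$, and therefore belongs to
$\alpha$. Thus $\alpha_i=\alpha_S$ with $|S|\geq2$, contradicting
distinctness.

We may therefore number the $\mu_j$ so that $\alpha=\beta$. Then
$\alpha_I=\lambda_I^{-1}=\mu_J^{-1}=\alpha_J$. Hence $I=J$, and
$\lambda_i=\mu_i$ for all $i$.
\end{proof}

\section{Cyclic Resultants}

We use two textbook facts. By Newton's identities, in characteristic zero
the first $N$ power sums of a list of $N$ elements determine its elementary
symmetric functions, and hence the list up to order. By the Vandermonde
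determinant, if $\xi_1,\dots,\xi_N\in K^*$ are distinct and
$\sum_j b_j\xi_j^m=0$ for $N$ consecutive integers $m$, then every $b_j$ is
zero.

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $\mu_1,\dots,\mu_d$ be the roots of $g$. By (\ref{defn}) we have
$(-1)^dr_m(f)=\sum_S(-1)^{|S|}\lambda_S^m$, and similarly for $g$. The
hypothesis therefore reads
\[
 \sum_{|S|\text{ even}}\lambda_S^m+\sum_{|T|\text{ odd}}\mu_T^m
 \;=\;
 \sum_{|S|\text{ odd}}\lambda_S^m+\sum_{|T|\text{ even}}\mu_T^m,
 \qquad 1\leq m\leq 2^d.
\]
Each side is the $m$-th power sum of a list of $2^d$ elements, so the two
lists agree up to order. Each $\lambda_S$ must then reappear on the
opposite side, and since the $\lambda_S$ are distinct, it reappears as some
$\mu_T$. There are only $2^d$ subsets $T$, so the sets $\{\lambda_S\}$ and
$\{\mu_T\}$ coincide. Proposition~\ref{subset} gives $f=g$.

(2) Let $\mu_1^{\pm1},\dots,\mu_k^{\pm1}$ be the roots of $g$. Writing
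$|e|$ for the number of nonzero entries of $e$, we have
\[
 r_m(f)=\prod_{i=1}^k\bigl(2-\lambda_i^m-\lambda_i^{-m}\bigr)
       =\sum_{e\in\{-1,0,1\}^k}(-1)^{|e|}\,2^{k-|e|}\,(\lambda^e)^m,
\]
and similarly for $g$. This formula makes sense for every integer $m$, is
even in $m$, and vanishes at $m=0$. Hence $r_m(f)-r_m(g)=0$ for
$|m|\leq3^k$. The difference involves at most $2\cdot3^k$ distinct bases,
so after like terms are collected, every coefficient is zero.

Each of the $3^k$ distinct elements $\lambda^e$ must therefore equal some
$\mu^{e'}$. By counting, $e\mapsto e'$ is a bijection, and comparing
coefficients gives $|e'|=|e|$. Taking $|e|=1$, we see that the $d$ distinct
roots of $f$ are roots of $g$. Thus $f=g$.
\end{proof}

Two small cases show the proof at work. For $f=(x-2)(x-3)(x-5)$,
\[ r_m=30^m-15^m-10^m-6^m+5^m+3^m+2^m-1. \]
Eight resultants fix the eight bases. Discarding $1$ and the products
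$6,10,15,30$ leaves the roots. For the reciprocal quartic with roots
$2^{\pm1},3^{\pm1}$,
\[ r_m=4-2\,\bigl(2^m+2^{-m}+3^m+3^{-m}\bigr)+6^m+6^{-m}+(2/3)^m+(3/2)^m, \]
and the roots are the bases with coefficient $-2$.

\section{Linear Bounds}

We treat the two parts of Theorem~\ref{linear} together, with the following
notation for $t=(t_1,\dots,t_k)$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|cccc}
 & k & f_t(x) & u_m(x) & w_m(x)\\ \hline
\text{monic} & d & \prod_i(x-t_i) & x^m-1 & \frac{x^{m-1}}{x^m-1}\\
\text{reciprocal} & d/2 & \prod_i(x-t_i)(x-t_i^{-1}) & 2-x^m-x^{-m}
 & \frac{1+x^m}{1-x^m}
\end{array}
\]
In both cases $r_m(f_t)=\prod_i u_m(t_i)$. The logarithmic derivative
$u_m'/u_m$ is $mw_m$ in the first case and $-mw_m/x$ in the second. If
$t_1,\dots,t_k\in\C$ are algebraically independent over $\Q$, then the
assertion of Theorem~\ref{linear} is equivalent to the statement that the
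coefficients of $f_t$ lie in the field
\[ F=\Q\bigl(r_1(f_t),\dots,r_{k+1}(f_t)\bigr). \]

The next lemma expresses the fact that two generic points with the same
image give the same tangent space to the image. This idea is classical; it
underlies the use of Terracini's lemma in uniqueness questions for secant
varieties.

\begin{lemma}\label{tangent}
Suppose that Theorem~\ref{linear} fails for the family in question, and let
$t_1,\dots,t_k\in\C$ be algebraically independent over $\Q$. Then there are
algebraically independent $s_1,\dots,s_k\in\C$ such that
\begin{enumerate}
\item $f_s\neq f_t$, but $r_m(f_s)=r_m(f_t)$ for $1\leq m\leq k+1$;
\item every $\C$-linear combination of $w_1,\dots,w_{k+1}$ that vanishes at
all the $t_i$ vanishes at all the $s_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the algebraic closure of $\Q(t_1,\dots,t_k)$ in $\C$. As $L$ is
algebraically closed of characteristic zero, the fixed field of
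$\operatorname{Aut}(L/F)$ is $F$. So some $\sigma\in\operatorname{Aut}(L/F)$
moves a coefficient of $f_t$, and the numbers $s_j=\sigma(t_j)$ satisfy (1).
They form a transcendence basis of $L$, so each $\partial/\partial s_j$
extends to a derivation of $L$. Differentiating
$\prod_i u_m(s_i)=\prod_i u_m(t_i)$ logarithmically gives
\[
 \frac{u_m'(s_j)}{u_m(s_j)}
 =\sum_{i=1}^k\frac{\partial t_i}{\partial s_j}\,\frac{u_m'(t_i)}{u_m(t_i)},
 \qquad 1\leq m\leq k+1.
\]
Hence the vector $(w_m(s_j))_{m=1}^{k+1}$ lies in the span of the vectors
$(w_m(t_i))_{m=1}^{k+1}$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Suppose the theorem fails. Let $t$ run through a sequence of algebraically
independent tuples tending to $0$, and for each take $s$ as in
Lemma~\ref{tangent}. Since $k$ homogeneous linear equations in $k+1$
unknowns have a nonzero solution, there is a unit vector $c\in\C^{k+1}$
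such that $w=\sum_m c_mw_m$ vanishes at all the $t_i$, and hence at all the
$s_j$. Passing to a subsequence, assume that $c\to c^*\neq0$. Then $w$ tends
to $w^*=\sum_m c_m^*w_m$ uniformly on compact subsets of the disc $|x|<1$.
The $k$ distinct zeros $t_i$ tend to $0$, so by Hurwitz's theorem $w^*$
vanishes at $0$ to order at least $k$.

\emph{The monic case.} Since $w_m$ vanishes at $0$ to order exactly $m-1$,
we get $c_1^*=\dots=c_d^*=0$. Thus we have coefficientwise convergence of
polynomials
\[
 w(x)\prod_{m=1}^{d+1}(x^m-1)\;\longrightarrow\;
 c_{d+1}^*\,x^d\,q(x),\qquad\text{where } q(x)=\prod_{m=1}^{d}(x^m-1).
\]
The limit has degree $d+\deg q$, and the polynomials on the left have at
most this degree. By continuity of roots, $d$ of their roots tend to $0$ and
the rest approach roots of $q$. The former are eventually the $t_i$. The
$s_j$ are $d$ distinct roots, so they stay bounded, and since $f_s\neq f_t$
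at least one of them is of the latter kind. Therefore $\prod_j q(s_j)\to0$.
This is a contradiction, because
\[
 \prod_j q(s_j)=\prod_{m=1}^d r_m(f_s)=\prod_{m=1}^d r_m(f_t)
 =\prod_i q(t_i)\longrightarrow\pm1.
\]

\emph{The reciprocal case.} Here $w_m=1+2x^m+2x^{2m}+\cdots$, so the
vanishing of $w^*$ gives $\sum_m c_m^*=0$ and $c_1^*=\dots=c_{k-1}^*=0$.
Thus $w^*$ is a nonzero multiple of
\[ w_k-w_{k+1}=\frac{2x^k(1-x)}{(1-x^k)(1-x^{k+1})}. \]
By Hurwitz's theorem, the $t_i$ are eventually the only zeros of $w$ with
$|x|\leq\frac12$. Inverting an $s_j$ does not change $f_s$, and
$w(1/x)=-w(x)$, so we may assume that all $|s_j|\leq1$. The $s_j$ remain
algebraically independent, hence distinct. Now consider the equality of
first resultants,
\[ \prod_j u_1(s_j)=\prod_i u_1(t_i), \]
and cancel the factors coming from numbers common to $s$ and $t$. As
$f_s\neq f_t$, at least one factor survives on each side. The survivors on
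the left have $\frac12<|s_j|\leq1$, so $|u_1(s_j)|\leq5$. Every factor on
the right tends to infinity, which is a contradiction.
\end{proof}

\end{document}
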